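\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\AC}{\mathbf{A}}
\newcommand{\AL}{\widetilde{\mathbf{A}}}
\newcommand{\blank}{\square}
\newcommand{\black}{\blacksquare}
\newcommand{\start}{{\ast}}
\newcommand{\seed}{{\circledast}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\begin{frontmatter}
\title{A Short Construction of Equicontinuous Dynamics\\
along Curves in Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

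\begin{abstract}
Delacourt, Poupet, Sablik and Theyssier built a cellular automaton that has
equicontinuous points along a parabola and is sensitive along every
inequivalent curve, straight lines included. This paper gives a short,
self-contained proof of their theorem. Their counters are replaced by four
rules on four kinds of signals, and their separate curve constructions by one
automaton that draws any curve generated in real time. The same automaton
yields their realization of slopes. It also shows that the converse they state
for slopes needs a correction: the possible left bounds are the upper limits,
and not only the limits, of computable rational sequences.
\end{abstract}

\begin{keyword}
cellular automata \sep directional dynamics \sep equicontinuity \sep signals
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Since the work of G.~A.~Hedlund \cite{Hedlund}, cellular automata (CA) have
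been a standard source of examples in topological dynamics. In dimension one,
P.~K\r{u}rka \cite{Kurka} showed that a CA either has equicontinuous points or
is sensitive. Which case occurs depends on the motion of the observer, and
M.~Sablik \cite{Sablik} studied this dependence for observers with constant
speed.

M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier \cite{DPST} proved that
constant speeds do not tell the whole story: for some CA, a parabola is the
only curve, up to bounded distance, along which equicontinuous points exist.
They take the product of two automata, one for each side of the parabola, and
each needs its own analysis. The second relies on \emph{counters}, which
protect a computation from an arbitrary initial context. A third construction
realizes prescribed intervals of slopes. Counters have since become a common
tool \cite{BDPST,Delacourt,HS,Torma}. In the detailed accounts
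\cite{BDPST,Torma}, two counters that meet run a comparison protocol with open
and closed borders, a marker at the meeting point, several generations of
bouncing signals, and a memory of fractional positions.

We prove the theorem from two lemmas. The first draws a curve by letting the
machine that computes it travel along with it. It works for both sides of the
curve, and one formula describes all interactions between copies of the
machine. The second lemma provides the protection, without a comparison
protocol. No signal ever changes its state or its speed, and arbitrary contexts
are dealt with by following one straight line forwards and one backwards. The
proof uses no earlier result, not even the theory of blocking words. We make no
attempt to keep the radius or the alphabet small.

Several ideas are taken from \cite{DPST}: the product of two one-sided
automata, a spreading black state, a seed that exists only at time zero, and
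above all the principle that the distance between two diverging signals
measures an age, with priority to the younger pair. That a fast signal erases a
slower one it overtakes is the convention of \cite{BDPST}. Making the outside
of a protected region look blank to a simulated CA also appears in
\cite{Delacourt}. Generating a parabola with a bouncing particle is classical
\cite{Fischer,MT}, and we describe signals in continuous time, as in signal
machines \cite{DL}.

Definitions are collected in the next section. Then:
\begin{itemize}
\item section~\ref{sec:main} contains the whole proof of the parabola theorem,
  in a form valid for all constructible curves;
\item section~\ref{sec:linear}, which that proof does not need, applies the
  result to linear directions. It recovers the realization theorem of
  \cite{DPST} and corrects its converse.
\end{itemize}
Statements of \cite{DPST} are numbered as in the arXiv version.

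\section{Definitions}

\subsection{Dynamics along a curve}

A CA of \emph{radius} $R$ on a finite alphabet $\mathcal A$ is a map
$F:\mathcal A^\Z\to\mathcal A^\Z$ such that $F(x)_i$ is a fixed function, the
\emph{local rule}, of the window $x_{[i-R,i+R]}$. A state is \emph{quiescent}
if the constant configuration in that state is fixed.

A \emph{curve} is a map $h:\N\to\Z$ with bounded increments. The line of slope
$\alpha$ is $h_\alpha(t)=\lfloor\alpha t\rfloor$. We write $f\precsim g$ if
$f-g$ is bounded above, and $f\sim g$ if it is bounded.

A configuration $x$ is \emph{equicontinuous along $h$} if for every $k$ there
is an $m$ such that, for all $y$,
\begin{equation}\label{eq:equi}
 y_{[-m,m]}=x_{[-m,m]}\ \Longrightarrow\
 F^t(y)_i=F^t(x)_i\ \text{ whenever } |i-h(t)|\le k .
\end{equation}
The CA is \emph{sensitive along $h$} if there is a $k$ for which no pair $x,m$
has this property. We denote by $\AC(F)$ the set of curves along which $F$ has
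an equicontinuous point. This is the set $\mathbf A_\N(\mathcal A^\Z,F)$ of
\cite{DPST}.

\subsection{Constructible curves}

\begin{definition}
A \emph{clock} is a CA of radius one on a half-line. It has a finite state set
$Q$, two distinct states $\start,q\in Q$, a border symbol $\black\notin Q$, and
a rule $\varphi:(Q\cup\{\black\})\times Q^2\to Q\setminus\{\start\}$ with
$\varphi(q,q,q)=q$. Its run is
\[
 c^0=\start qqq\cdots,\qquad
 c^{t+1}_j=\varphi(c^t_{j-1},c^t_j,c^t_{j+1})\quad(j\ge0),\qquad
 c^t_{-1}=\black .
\]
A curve $g$ is \emph{constructible} if $g(0)=0$ and $g(t+1)-g(t)=v(c^t_0)$ for
some clock and some map $v:Q\to\Z$.
\end{definition}

Note that $c^t_j=q$ for $j>t$. Lines of integer slope are constructible, and
if $g$ is constructible then so is $-g$.

\begin{ex}[The parabola]
A particle starts from cell $0$ towards the right, at one cell per step, and
marks the cells it visits. It turns around on each new cell and on cell $0$.
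Its $n$-th round trip takes $2n$ steps, so it is on cell $0$ exactly at the
times $n(n+1)$. Hence
\[
 p(t)=\#\{n\ge0 : n(n+1)<t\}=\sqrt t+O(1)
\]
is constructible. It is equivalent to the parabola
$\lfloor(\sqrt{4t+5}-1)/2\rfloor$ of \cite{DPST}.
\end{ex}

\section{Equicontinuous dynamics: a single construction}\label{sec:main}

This section proves the following statement, whose case $f=g=p$ is the parabola
theorem.

\begin{theorem}\label{thm:main}
For any constructible curves $f$ and $g$ there is a CA $F$ such that
\[ \AC(F)=\{h : f\precsim h\precsim g\}, \]
and $F$ is sensitive along every other curve.
\end{theorem}

We first draw a curve when the initial configuration contains only start
symbols and blanks. We then remove this assumption.

\subsection{A clock on a train}

\begin{lemma}\label{lem:train}
Let $g$ be constructible, let the integer $K$ exceed the absolute values of its
increments, and put $R=4K$. There is a CA $G$ of radius $R$, with states
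$\start$, $\black$ (black) and a quiescent state $\blank$ (blank), such that for
all $x\in\{\blank,\start\}^\Z$ the set of black cells of $G^t(x)$ is
\[ \bigcup_{s\,:\,x_s=\start}[\,s-Rt,\ s+g(t)\,). \]
\end{lemma}

\begin{proof}
Take a clock for $g$. Define $z^t\in(Q\cup\{\black,\blank\})^\Z$ as follows.
The cells to the left of $g(t)$ are black. For $0\le j\le t$, the cell
$g(t-j)+jK$, called \emph{wagon $j$}, holds $c^t_j$. All other cells are blank.
Each wagon lies to the right of the previous one, at distance less than $2K$.

One obtains $z^{t+1}$ from $z^t$ by two operations, in which a missing wagon is
read as $q$.
\begin{itemize}
\item Wagon $j$ jumps $K$ cells to the right and becomes wagon $j+1$. Its new
  state $\varphi(c^t_j,c^t_{j+1},c^t_{j+2})$ is read from itself and the next
  two wagons.
\item The old wagon $0$, recognizable by its black left neighbour, creates a
  new wagon $0$ at offset $v(c^t_0)$ from its old position, in state
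  $\varphi(\black,c^t_0,c^t_1)$. The end of the black region moves by the same
  offset.
\end{itemize}
To carry this out, a cell only has to look at distance at most $R$. So there is
a local rule $\psi$ of radius $R$ that maps $z^t$ to $z^{t+1}$ for every $t$.
The local rule of $G$ is: \emph{in the window, paint black everything to the
left of the rightmost $\black$ or $\start$, if there is one, then apply
$\psi$.} The state $\blank$ is quiescent, since $z^t$ is blank far to the right.

\begin{fact}\label{fact:last}
Let $x\in\{\blank,\start\}^\Z$. Then $G^t(x)_i=z^t_{i-s}$, where $s$ is the
largest integer with $s\le i+Rt$ and $x_s=\start$. If there is none,
$G^t(x)_i=\blank$.
\end{fact}

The second assertion holds by quiescence, and the first is clear for $t=0$.
Assume it at time $t$, and let $s$ be associated with $i$ at time $t+1$. In the
window of $G^t(x)$ around $i$, each cell $j\ge s-Rt$ holds $z^t_{j-s}$, and
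painting does not change these cells. If the window has further cells, then it
contains the cell $s-Rt$, whose state $z^t_{-Rt}$ is $\start$ or $\black$. The
further cells are thus painted black, as they are in $z^t$. So $\psi$ is applied
to the window of $z^t$ around $i-s$, and returns $z^{t+1}_{i-s}$. This proves
Fact~\ref{fact:last}.

The lemma follows, since $z^t_{i-s}$ is black exactly when $i<s+g(t)$.
\end{proof}

\subsection{Protection by alarms}

Let $G$ be any CA of radius $R$ on an alphabet $\B$ containing a state $\start$
and a quiescent state $\blank$. We use an alphabet
$\{\seed\}\cup(\Sig\times\B)$, where $\Sig$ is a finite family of sets of
signals, with $\emptyset\in\Sig$. The state $\seed$ is the \emph{seed}. The
\emph{content} of a state $(S,b)$ is $b$, and that of the seed is $\start$.
Given a configuration $x$, let $\bar x\in\{\blank,\start\}^\Z$ have $\start$
exactly at the seeds of $x$, and let $d(\xi)$ be the distance from the real
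number $\xi$ to the set of seeds.

\begin{lemma}\label{lem:protect}
Put $N=R+1$. There is a CA $F$ on such an alphabet for which, for all $x$, $i$
and $t$:
\begin{enumerate}
\item[(i)] if $d(i)<Nt$, then $F^t(x)_i=(\emptyset,G^t(\bar x)_i)$;
\item[(ii)] if $x$ has blank content on $[i-Rt,i+Rt]$, then $F^t(x)_i$ has
  blank content.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this subsection.

\subsubsection{The rules}

Signals move on the real line in continuous time, either to the right or to the
left. There are four kinds:
\[
\begin{array}{c|cccc}
 \text{kind} & \text{wall} & \text{screen} & \text{head} & \text{alarm}\\ \hline
 \text{speed} & 1 & 2 & 3 & 7
\end{array}
\]
At time $0$, a seed sends out a wall, a screen and a head in each direction.
Any other cell sends out its set $S\in\Sig$, where $\Sig$ consists of all sets
of signals that do \emph{not} contain a wall and a head of the same direction.

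At positive times, rules R1--R3 apply simultaneously to the signals arriving at
a point. A signal acts there even if it is itself destroyed. Rule R4 applies
afterwards.
\begin{enumerate}
\item[R1.] A head destroys the walls and screens of its own direction.
\item[R2.] A screen destroys the alarms of its own direction.
\item[R3.] A wall destroys all signals of the opposite direction, unless these
  include a head and no alarm. In that case the wall is destroyed instead, and
  we say that it is \emph{broken}.
\item[R4.] At times that are multiples of $1/10$, each surviving head emits an
  alarm in the direction opposite to its own.
\end{enumerate}
Identical signals at the same point count as one. By R1 and R3:
\begin{equation}\label{eq:meet}
\parbox{0.8\linewidth}{\itshape if a head meets any wall, or a screen of its
own direction, then at least one of the two is destroyed.}
\end{equation}

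An alarm emitted at time $\theta$ by the left head from cell $m$ follows the
line $\xi=m-10\theta+7t$, and symmetrically for right heads. So every signal
follows a line $\xi=n+ct$ with $n,c\in\Z$. In particular, events occur at a
discrete set of times, and at integer times all signals are on cells. By R1,
the signals on a cell at a positive integer time form a member of $\Sig$.

\subsubsection{Signals stay in their triangles}

Suppose that $x$ has infinitely many seeds on both sides. Above any two
consecutive seeds $a<b$ stands the triangle
$\{(\xi,t): t\ge0,\ a+t\le\xi\le b-t\}$. The idea of the next fact is that heads
break the walls that do not come from seeds, while a wall from a seed is always
defended by an alarm (figure~\ref{fig:triangle}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.45cm]
 \fill[gray!15] (-1,1)--(0,0)--(10,10)--(20,0)--(21,1)--(21,11)--(-1,11)--cycle;
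 \draw (-1,0)--(21,0);
 \draw[very thick] (0,0)--(10,10)--(20,0);
 \draw[dashed] (0,0)--(13.333,6.667) (20,0)--(6.667,6.667);
 \draw (0,0)--(15,5) (20,0)--(5,5);
 \draw[red,very thick,->] (8,4)--(15,5);
 \draw[dotted] (-1,4)--(8,4) (15,5)--(21,5);
 \node[left] at (-1,4) {$D/5$};
 \node[right] at (21,5) {$D/4$};
 \node[below] at (0,0) {$0$};
 \node[below] at (20,0) {$D$};
\end{tikzpicture}
\caption{Walls (thick), screens (dashed) and heads (thin) of two consecutive
seeds, with time going up. The arrow is the alarm that stops the head from $0$.
No signal enters the grey region.}
\label{fig:triangle}
\end{figure}

\begin{fact}\label{fact:triangle}
No signal leaves its triangle. In each triangle the following statements hold,
as do their mirror images.
\begin{enumerate}
\item[(a)] Every right signal arriving on the right side is destroyed there.
\item[(b)] The right wall, screen and head of the left seed survive until they
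  reach the right side.
\end{enumerate}
\end{fact}

\begin{proof}
We use induction on the times of events. Assume (a), (b) and their mirror
images in all triangles before time $T$. Then no signal has left its triangle
by time $T$. Indeed, as long as none has left, the only left signal arriving on
a right side is the wall that runs along it. Everything else arriving there is
destroyed by (a), so no head remains to emit an alarm. The left side is
symmetric, and at the apex both walls are destroyed too.

Consider a triangle with seeds $0$ and $D$, say. Its right heads come from
cells $n$ with $0\le n<D$. By symmetry it suffices to prove (a) and (b) at time
$T$.

\smallskip\noindent\emph{A head arriving on the right side comes with an alarm.}
If this head starts from $n$, then $T=(D-n)/4$. Put $\tau=(D-n)/5=4T/5$. As
$\tau<T\le D/4$, the left head of $D$ survives at time $\tau$. It then emits an
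alarm at $D-3\tau=n+2\tau$. This alarm follows the line $\xi=n-4T+7t$, which
meets our head at time $T$ and lies strictly between $n+2t$ and $n+3t$ for
$\tau<t<T$. Only a right screen or a left wall could destroy the alarm on the
way. Such a signal would have started to the right of $n$ and would now be to
the left of our head, contradicting~\eqref{eq:meet}.

Hence the left wall of $D$, which is present by induction, is not broken, and
R3 gives (a).

\smallskip\noindent\emph{The right wall and screen of $0$ survive.}
Suppose one of them has not reached the right side at time $T$. No right head
can meet it, since these start from cells $n\ge0$. The wall is not broken, by
the mirror image of the previous step. The remaining danger is a left wall from
a cell $n$ with $0<n<D$. But that wall would have met the right head of $0$ at
time $n/4<T$. The head survived by induction, so by \eqref{eq:meet} the wall
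did not.

\smallskip\noindent\emph{The right head of $0$ survives.}
Suppose it is destroyed at time $T<D/4$. Then it meets a left wall from the
cell $n=4T$, together with a right alarm on the line $\xi=7t-n$. The right
screen of $0$ is on this line at time $n/5<T$, where it destroys any arriving
alarm. So our alarm was emitted at a time $\theta$ with $n/5\le\theta<T$, by a
left head from the cell
\[ m=10\theta-n\ge n . \]
At time $\theta$ that head was at $7\theta-n<n-\theta$, strictly to the left of
the wall. By \eqref{eq:meet} it has not overtaken the wall, so $m=n$. Thus cell
$n$ sent out both a left wall and a left head, and is a seed. This contradicts
$0<n<D$.
\end{proof}

We retain two consequences: there is no signal at any point $(\xi,t)$ with
$d(\xi)<t$, and a wall arrives at every point with $d(\xi)=t>0$.

\subsubsection{Running $G$ behind the walls}

One step of $F$ lets the signals evolve for $N$ units of time. Meanwhile, each
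cell $j$ sends its content to each cell $i$ with $|i-j|\le R$, along the
straight segment from $j$ at the start of the step to $i$ at its end. If a wall
arrives at a point of this segment other than its origin, the message is
replaced by $\blank$. The new content of $i$ is the local rule of $G$ applied
to the messages it receives. Speeds are bounded, so $F$ is a CA. It creates no
seeds, and it satisfies (ii) because $\blank$ is quiescent.

Both sides of the equality in (i) depend on finitely many cells of $x$. So we
may add distant seeds and use Fact~\ref{fact:triangle}. We show by induction on
$t$ that $F^t(x)_i$ has content $G^t(\bar x)_i$ whenever $d(i)\le Nt$. This is
clear for $t=0$. Let $d(i)\le N(t+1)$, and follow the message from $(j,Nt)$ to
$(i,N(t+1))$. Its speed is less than $1$, so $d(\xi)-\theta$ decreases strictly
as the point $(\xi,\theta)$ moves along it.
\begin{itemize}
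\item If $d(j)\le Nt$, this quantity is negative after the origin. The message
  meets no wall and delivers $G^t(\bar x)_j$.
\item If $d(j)>Nt$, this quantity vanishes somewhere after the origin. The
  message meets a wall and delivers $\blank$. This equals $G^t(\bar x)_j$,
  since $d(j)>Rt$.
\end{itemize}
So $i$ gets the content $G^{t+1}(\bar x)_i$. Finally, a cell with $d(i)<Nt$
carries no signal after $t$ steps. This proves Lemma~\ref{lem:protect}.\qed

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $K$ larger than the absolute values of the increments of $f$ and $g$.
Let $F_g$ be obtained by applying Lemma~\ref{lem:train} to $g$ and then
Lemma~\ref{lem:protect}. We claim that $\seed^\Z$ is equicontinuous for $F_g$
along every $h$ with $h_{-R}\precsim h\precsim g$, and that $F_g$ is sensitive
along all other curves.

Let $h_{-R}\precsim h\precsim g$ and fix $k$. For $m$ large enough, the interval
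\[ I_m(t)=[-m-Rt,\ m+g(t)) \]
contains $[h(t)-k,h(t)+k]$ for all $t$. Let $y$ have seeds on all of $[-m,m]$.
By the two lemmas, every cell of $I_m(t)$ is in state $(\emptyset,\black)$ in
$F_g^t(y)$ for $t\ge1$, and it is a seed for $t=0$. This
gives~\eqref{eq:equi}.

Now let $h$ be any other curve. Then for every $m$ we have $h(t)\notin I_m(t)$
for infinitely many $t$. Take any $x$ and any $m\ge1$. Let $y$ and $y'$ agree
with $x$ on $(-m,m)$ and have seeds at $\pm m$. Outside $[-m,m]$, fill $y$ with
seeds and $y'$ with $(\emptyset,\blank)$. For large $t$, all cells of
$F_g^t(y)$ have black content, since $Rt+g(t)\to\infty$. By (ii), the cells of
$F_g^t(y')$ with black content lie in $[-m-Rt,m+Rt]$. For large $t$, (i)
applies on this whole interval, so by Lemma~\ref{lem:train} they lie in
$I_m(t)$. Hence $F_g^t(y)_{h(t)}\ne F_g^t(y')_{h(t)}$ for some $t$, and one of
the two differs from $F_g^t(x)_{h(t)}$. So $F_g$ is sensitive along $h$, with
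$k=0$, and the claim is proved.

The mirror image of $F_{-f}$ has the same two properties for the curves $h$
with $f\precsim h\precsim h_R$. Let $F$ be its product with $F_g$. A pair of
equicontinuous points is equicontinuous for the product, and the product is
sensitive as soon as one factor is. Since $h_{-R}\precsim f$ and
$g\precsim h_R$, the theorem follows.
\end{proof}

Taking $(f,g)=(p,p)$, $(p,h_1)$ and $(h_0,p)$, we obtain Corollary~3.5 and
Propositions~3.1 and~3.3 of \cite{DPST}.

\begin{corollary}
There is a CA $F$ with $\AC(F)=\{h:h\sim p\}$ that is sensitive along every
linear direction. The sets $\{h:p\precsim h\precsim h_1\}$ and
$\{h:h_0\precsim h\precsim p\}$ are also of the form $\AC(F)$.
\end{corollary}

\begin{remark}
Corollary~3.4 of \cite{DPST} follows as well: $F_p$ has equicontinuous points
along $h_0$, and none of them has a preimage. Indeed, a configuration with a
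preimage has no seed. Inserting a seed at $Nt$ puts a wall on cell $0$ after
$t$ steps, whereas inserting it at $Nt-1$ leaves no signal there.
\end{remark}

\section{Equicontinuous dynamics: bounds of linear directions}\label{sec:linear}

The set $\AL(F)=\{\gamma:h_\gamma\in\AC(F)\}$ is an interval \cite{Sablik}.
We determine its possible bounds.

A real number is $\Pi_2$ (resp.\ $\Sigma_2$) if it is the $\limsup$ (resp.\
$\liminf$) of a computable sequence of rationals; see \cite{ZW}. As in
\cite{DPST}, it is \emph{ce} if it is the limit of such a sequence, and
\emph{lce} (resp.\ \emph{rce}) if the sequence can be taken nondecreasing
(resp.\ nonincreasing). A ce number is both $\Pi_2$ and $\Sigma_2$, so the first
part of the next theorem contains Theorem~4.6 of \cite{DPST}.

\begin{theorem}\label{thm:slopes}
\leavevmode
\begin{enumerate}
\item Let $\alpha$ be $\Pi_2$ and $\beta$ be $\Sigma_2$. There is a CA $F$ with
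  $\AL(F)=I\cap J$, where $I$ is a half-line with left bound $\alpha$ and $J$ is
  a half-line with right bound $\beta$. One can take $I$ closed if $\alpha$ is
  lce, and $J$ closed if $\beta$ is rce.
\item If $\AL(F)$ is nonempty and bounded, then its infimum is $\Pi_2$, and is
  lce if attained. Its supremum is $\Sigma_2$, and is rce if attained.
\end{enumerate}
\end{theorem}

\subsection{Realizing the bounds}

We use a classical simulation: a multitape Turing machine started on blank
tapes can be simulated step for step by a clock (an iterative array) whose cell
$0$ displays the state of the machine; see \cite{Seiferas}. So a curve starting
at $0$ is constructible if such a machine outputs one of its increments at each
step.

\begin{proof}[Proof of part 1]
Write $\alpha=\limsup a_n$ with $(a_n)$ computable. We may assume that the
sequence is bounded, that $a_0$ is an integer, and, if $\alpha$ is lce, that
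$a_n\le\alpha$ for all $n$. Let $q_n$ be the denominator of $a_n$, and let
$w_n$ be the word with letters $\lfloor(k+1)a_n\rfloor-\lfloor ka_n\rfloor$ for
$0\le k<q_n$. A prefix or suffix of length $k$ has sum within $1$ of $ka_n$,
and the whole word has sum $q_na_n$.

Our machine works in stages. In stage $n$ it sweeps back and forth over $w_n$,
outputting alternately $w_n$ and its reversal at one letter per step. Meanwhile
it prepares $w_{n+1}$ on other tapes. The stage stops at the end of a sweep,
after $w_{n+1}$ is ready and after it has lasted at least $n$ times as long as
the previous stage, whose duration was recorded in unary.

Let $f$ be the resulting curve and $n(s)$ the stage at time $s$. Then
\[ \Bigl|f(t)-\sum_{s<t}a_{n(s)}\Bigr|\le1 , \]
and $f(t)/t=a_n+o(1)$ at the end of stage $n$. Hence $\limsup f(t)/t=\alpha$,
and $I=\{\gamma:f\precsim h_\gamma\}$ is a half-line with left bound $\alpha$.
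In the lce case $f(t)\le\alpha t+1$, so $\alpha\in I$. The same construction
for $-\beta$, followed by a change of sign, gives a curve $g$ for which
$J=\{\gamma:h_\gamma\precsim g\}$ is as required. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Constraints on the bounds}

Here we use the blocking word criterion \cite{Kurka,Sablik}, in the following
form. Given $F$ and $M$, there is an integer $e$ such that a slope
$\gamma\in[-M,M]$ belongs to $\AL(F)$ if and only if some cylinder $u$
determines $F^t(x)_i$, for $x\in u$, at all sites with $|i-\gamma t|<e$. The
approximation from below in the next proof follows Proposition~4.2 of
\cite{DPST}.

\begin{proof}[Proof of part 2]
By symmetry it suffices to treat $\alpha=\inf\AL(F)$. Take an integer $M$ with
$\AL(F)\subset(-M,M)$, and list the cylinders as $u_1,u_2,\dots$ Let
$\Gamma_k(T)$ be the set of $\gamma\in[-M,M]$ for which $u_k$ determines the
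above sites up to time $T$. It is a finite union of closed rational intervals,
computable from $k$ and $T$, and it decreases with $T$. By compactness, the
rationals $\min(\Gamma_k(T)\cup\{M\})$ increase to
\[ \mu_k=\min\Bigl(\{M\}\cup\bigcap_T\Gamma_k(T)\Bigr). \]
The criterion gives $\alpha=\inf_k\mu_k$. If $\alpha\in\AL(F)$, then $\alpha$
is one of the $\mu_k$, hence lce.

In general, enumerate without repetition the pairs of integers $(j,k)$ with
$k\ge1$ and $-M-1\le j/k<\min(\mu_1,\dots,\mu_k)$, and output $j/k$ for each.
Every $k$ contributes finitely many terms, the largest being within $1/k$ of
this minimum. So the resulting computable sequence has upper limit $\alpha$.
\end{proof}

\begin{remark}
Theorem~4.3 of \cite{DPST} asserts that the bounds are always ce. This fails
for open bounds. Let $(W_k)_{k\ge1}$ be the standard list of computably
enumerable sets, let $X=\{k: W_k\text{ is infinite}\}$, and put
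\[
 \alpha=\sum_{k\in X}4^{-k}=\inf_n\sum_{k\,:\,|W_k|\ge n}4^{-k}.
\]
The sums on the right are lce uniformly in $n$, so the last paragraph of the
proof shows that $\alpha$ is $\Pi_2$. By Theorem~\ref{thm:slopes} with
$\beta=1$, it is the left bound of some $\AL(F)$. If it were ce, its digits
would be computable from the halting problem, which is impossible because $X$
is $\Pi^0_2$-complete. The argument in \cite{DPST} takes the diagonal of a
family of convergent sequences, and that diagonal need be neither computable
nor convergent.
\end{remark}

\section{Further directions}

Two questions are left open here.
\begin{itemize}
\item The authors of \cite{DPST} ask which curves can occur.
  Theorem~\ref{thm:main} shows that constructibility is sufficient. If
  $\AC(F)$ is a single class for $\sim$, must it contain a constructible curve?
\item How few states does a CA of radius one need in order to have
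  equicontinuous points along some curve but along no line?
\end{itemize}

\end{document}
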